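\documentclass[10pt]{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathbb C}
\newcommand{\Ud}{\dot{\mathbf U}}
\newcommand{\Bd}{\dot{\mathbf B}}
\newcommand{\Fr}{\mathit{Fr}}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\numberwithin{equation}{section}

\begin{document}

\title{Quantum Frobenius, $q$-Schur algebras and complete reducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of McGerty's theorem that the quantum Frobenius and its splitting pass to generalized $q$-Schur algebras. The theorem, over an arbitrary base ring, is deduced from Weyl's theorem on complete reducibility.
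\end{abstract}

\maketitle

\section{Introduction}

A quantum group of finite type has a family of finite-dimensional quotients $\Ud_P=\Ud/\Ud[P]$, defined by Lusztig \cite[Chapter 29]{L93} and known as generalized $q$-Schur algebras. They include the $q$-Schur algebras of \cite{DJ} and \cite{BLM}. McGerty \cite{M07} proved that at a root of unity both the quantum Frobenius $\Fr$ and its splitting $c$ induce maps between these quotients, the second being an embedding. His argument first finds generators for the ideal $\Ud[P]$. This is a form of Doty's presentation theorem \cite{Doty}, and it is derived in \cite{M07} from Lusztig's description of the two-sided cells of $\Ud$ \cite{L95}.

Here we prove the same theorem (Theorem \ref{main} below) without finding generators for the ideal. The algebras in question are free over a ring of cyclotomic integers, so it is enough to work over $\C$. There the target of $\Fr$, which is also the source of $c$, is a modified classical enveloping algebra, and its finite-dimensional modules are semisimple. Both halves of the theorem can therefore be tested on simple modules, and both follow because a simple module is a quotient of a Weyl module. No presentation theorem, cell theory or induction along a filtration is needed.

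As in \cite{M07}, we take from Lusztig's book the objects which the theorem is about: the integral forms, with their freeness, and the Frobenius homomorphisms. No result of \cite{M07} is assumed, and in particular we construct $c$ in Section \ref{contract}. The affine analog in the last section of \cite{M07} is a separate statement which we do not treat.

\section{Modified Quantum Groups}
\label{modified}

\subsection{Root Data and Integral Forms}
Fix a root datum $(X,Y)$ whose Cartan datum $(I,\cdot)$ is of finite type. It has simple roots $\alpha_i$, simple coroots $\check\alpha_i$, dominant weights $X^+$ and dominance order $\leq$. Let $\A=\mathbb Z[v,v^{-1}]$ and $v_i=v^{(i\cdot i)/2}$. Let $\Ud$ be the modified quantum group over $\mathbb Q(v)$, and let ${}_\A\Ud$ be the $\A$-subalgebra generated by the elements $E_i^{(n)}1_\lambda$ and $F_i^{(n)}1_\lambda$. Let ${}_\A\mathbf f$ be the integral form of Lusztig's algebra $\mathbf f$. It is generated by the $\theta_i^{(n)}$, and $x\mapsto x^+$ and $x\mapsto x^-$ denote the homomorphisms taking $\theta_i^{(n)}$ to $E_i^{(n)}$ and $F_i^{(n)}$ respectively. For a commutative $\A$-algebra $R$, a left subscript $R$ denotes extension of scalars from $\A$.

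We use two standard facts (\cite[23.1.3, 31.1]{L93}; see also \cite[1.4]{L09}). The first is the triangular decomposition: for each $\lambda\in X$ the map
\begin{equation}
\label{triangular}
{}_R\mathbf f\otimes_R{}_R\mathbf f\longrightarrow {}_R\Ud1_\lambda,\qquad x\otimes y\mapsto x^-y^+1_\lambda,
\end{equation}
is bijective. The second is that $E_i^{(a)}$ commutes with $F_j^{(b)}$ for $i\neq j$, while
\begin{equation}
\label{commute}
E_i^{(a)}F_i^{(b)}1_\mu=\sum_{t=0}^{\min(a,b)}\qbinom{a-b+\langle\check\alpha_i,\mu\rangle}{t}_i F_i^{(b-t)}E_i^{(a-t)}1_\mu.
\end{equation}

All modules $M$ are unital, meaning that $M=\bigoplus_\mu1_\mu M$. The weights of $M$ are the $\mu$ with $1_\mu M\neq0$. We say that $M$ has \textit{highest weight} $\lambda$ if $\lambda$ is a weight of $M$ and every weight of $M$ is $\leq\lambda$.

\subsection{Roots of Unity}
Fix a positive integer $\ell$. Put $l=2\ell$; if $\ell$ is odd, $l=\ell$ is also allowed. Let $\A_\ell=\A/(\Phi_l(v))$, where $\Phi_l$ is the cyclotomic polynomial. We identify $\A_\ell$ with a subring of $\C$ by sending $v$ to a primitive $l$-th root of unity, and a left subscript $\C$ always refers to this $\A$-algebra structure.

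Let $l_i$ be the order of $v_i^2$ in $\A_\ell$. For $m\in\mathbb Z$ and $t\geq 0$ we have
\begin{equation}
\label{vanish}
\qbinom{m}{t}_i=0\ \text{ in }\A_\ell\qquad\text{if } l_i\mid m\text{ and }l_i\nmid t.
\end{equation}
Indeed $[t]_i\qbinom{m}{t}_i=[m]_i\qbinom{m-1}{t-1}_i$, and the hypotheses give $l_i>1$ and $[m]_i=0\neq[t]_i$.

Lusztig \cite[2.2.4, 2.2.5]{L93} attaches to $\ell$ a second root datum $(X^*,Y^*)$ of finite type. Its Cartan datum is $i\circ j=l_il_j(i\cdot j)$, its weight lattice is
\[
X^*=\{\lambda\in X:\langle\check\alpha_i,\lambda\rangle\in l_i\mathbb Z\text{ for all }i\in I\},
\]
and its simple roots and coroots are $l_i\alpha_i\in X^*$ and $l_i^{-1}\check\alpha_i$. Thus its set of dominant weights is $X^*\cap X^+$, and its dominance order $\leq^*$ satisfies $\mu\leq^*\lambda\Rightarrow\mu\leq\lambda$. Objects attached to this datum carry a star, and the generators of $\Ud^*$ are written $e_i^{(n)}1_\lambda$ and $f_i^{(n)}1_\lambda$.

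\begin{lemma}
\label{weyl}
Every finite-dimensional ${}_\C\Ud^*$-module is a direct sum of simple modules, each having a highest weight in $X^*\cap X^+$.
\end{lemma}
\begin{proof}
The parameters $v_i^*=v_i^{l_i^2}$ are equal to $\pm1$ in $\C$. For such parameters and a datum of finite type, \cite[33.2.3]{L93} gives an algebra isomorphism, fixing every $1_\lambda$, between ${}_\C\Ud^*$ and the complex specialization of $\Ud^*$ at $v=1$ (see also \cite[\S4]{M10a}). A finite-dimensional module for the latter is an $X^*$-graded module for the complex reductive Lie algebra of $(X^*,Y^*)$, with the Cartan subalgebra acting diagonally through the grading. The lemma is therefore Weyl's theorem.
\end{proof}

\section{The contracting homomorphism}
\label{contract}

\subsection{Lusztig's Homomorphisms}
Let $R$ be a commutative $\A_\ell$-algebra. By \cite[35.1.8, 35.1.9]{L93} there are $R$-algebra homomorphisms
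\[
\Fr'\colon{}_R\mathbf f^*\to{}_R\mathbf f,\qquad \Fr\colon{}_R\Ud\to{}_R\Ud^*.
\]
The first takes $\theta_i^{(n)}$ to $\theta_i^{(nl_i)}$. The second takes $E_i^{(n)}1_\lambda$ and $F_i^{(n)}1_\lambda$ to $e_i^{(n/l_i)}1_\lambda$ and $f_i^{(n/l_i)}1_\lambda$ when $l_i\mid n$ and $\lambda\in X^*$, and kills them otherwise.

\begin{remark}
Chapter 35 of \cite{L93} has a standing hypothesis which omits a few small $\ell$ outside the simply-laced types. As is recorded in \cite[\S3]{M10a}, it is unnecessary in finite type; this was stated by Lusztig and verified by Kaneda. We use only the formulas just given, and impose no condition on $\ell$.
\end{remark}

\subsection{Construction of $c$}
The following map was introduced in \cite{M07}, building on Littelmann's work \cite{Li}. It is obtained there by checking defining relations. We obtain it by inverting $\Fr$ on a subalgebra, so that no nonzero binomial coefficient has to be evaluated.

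\begin{prop}
\label{splitting}
There is an $R$-algebra homomorphism $c\colon{}_R\Ud^*\to{}_R\Ud$ with
\[
c(e_i^{(n)}1_\lambda)=E_i^{(nl_i)}1_\lambda,\qquad c(f_i^{(n)}1_\lambda)=F_i^{(nl_i)}1_\lambda\qquad(\lambda\in X^*,\ n\geq 0),
\]
and $\Fr\circ c$ is the identity.
\end{prop}
\begin{proof}
By \eqref{triangular} for $\Ud^*$, we may define a linear map by
\[
c(x^-y^+1_\lambda)=\Fr'(x)^-\Fr'(y)^+1_\lambda.
\]
Taking $x$ and $y$ to be products of divided powers shows that $\Fr\circ c$ is the identity. Hence $\Fr$ maps the image $C$ of $c$ bijectively onto ${}_R\Ud^*$, with inverse $c$, and it suffices to show that $C$ is a subalgebra.

Call $E_i^{(a)}$ or $F_i^{(a)}$ admissible if $l_i\mid a$. Then $C$ is spanned by the monomials consisting of admissible $F$'s, then admissible $E$'s, then some $1_\lambda$ with $\lambda\in X^*$. Each such monomial $z$ satisfies $z=1_\mu z$ for some $\mu\in X^*$. So we need only show that left multiplication by an admissible element takes these monomials into $C$.

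This is clear for the $F$'s. For an admissible $E_i^{(a)}$ we use induction on the number of $F$'s in the monomial, the case of none being clear. Write the monomial as $F_j^{(b)}z$ with $z=1_\mu z$. If $j\neq i$, the product is $F_j^{(b)}E_i^{(a)}z\in C$. If $j=i$, then $l_i$ divides $a-b+\langle\check\alpha_i,\mu\rangle$. By \eqref{commute} and \eqref{vanish}, the product is a combination of elements $F_i^{(b-t)}E_i^{(a-t)}z$ with $l_i\mid t$, and these lie in $C$ by induction.
\end{proof}

Since $\Fr$ and $c$ are determined by their values on generators, both commute with extension of scalars.

\section{Generalized $q$-Schur algebras}

\subsection{The algebras $\Ud_P$}
For $\lambda\in X^+$, let $\Lambda_\lambda$ be the simple $\Ud$-module with highest weight $\lambda$ and highest weight vector $\eta_\lambda$, and put ${}_\A\Lambda_\lambda={}_\A\Ud\eta_\lambda$. Let $\Ud[\geq\lambda]$ be the ideal of elements which annihilate $\Lambda_\mu$ for all dominant $\mu\ngeq\lambda$.

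\begin{definition}
Call $P\subset X^+$ \textit{saturated} if it is upward closed in $(X^+,\leq)$ and has finite complement in $X^+$. For such $P$ put
\[
\Ud[P]=\sum_{\lambda\in P}\Ud[\geq\lambda],\qquad {}_\A\Ud_P={}_\A\Ud/({}_\A\Ud\cap\Ud[P]).
\]
The \textit{generalized $q$-Schur algebra} over $R$ is ${}_R\Ud_P=R\otimes_\A{}_\A\Ud_P$.
\end{definition}

The canonical basis $\Bd$ of ${}_\A\Ud$ is a disjoint union of finite sets $\Bd[\mu]$, $\mu\in X^+$, and those with $\mu\geq\lambda$ span $\Ud[\geq\lambda]$ (\cite[29.1]{L93}; see also \cite[1.7]{L09}). Hence
\begin{equation}
\label{free}
{}_\A\Ud_P\text{ is a free $\A$-module of finite rank.}
\end{equation}
This is our only use of $\Bd$.

Let $J$ be the kernel of ${}_\C\Ud\to{}_\C\Ud_P$. It is spanned over $\C$ by the image of ${}_\A\Ud\cap\Ud[P]$. All weights of $\Lambda_\mu$ are $\leq\mu$, so $1_\lambda\in\Ud[\geq\lambda]$, and therefore
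\begin{equation}
\label{idempotent}
1_\lambda\in J\qquad\text{for }\lambda\in P.
\end{equation}

\begin{lemma}
\label{simple}
If $L$ is a simple ${}_\C\Ud$-module with highest weight $\lambda\in X^+\setminus P$, then $JL=0$.
\end{lemma}
\begin{proof}
Consider the Verma module
\[
V={}_\C\Ud1_\lambda\Big/\sum_{i\in I,\ n>0}{}_\C\Ud E_i^{(n)}1_\lambda.
\]
Both $L$ and the Weyl module ${}_\C\Lambda_\lambda$ are nonzero quotients of $V$. By \eqref{triangular}, the space $1_\lambda V$ is spanned by the generator of $V$. So $1_\lambda$ kills every proper submodule, and $V$ has a largest proper submodule. It follows that $L$ is a quotient of ${}_\C\Lambda_\lambda$. No element of $P$ is $\leq\lambda$, so $\Ud[P]$ annihilates $\Lambda_\lambda$. Hence $J$ annihilates ${}_\C\Lambda_\lambda$, and also $L$.
\end{proof}

\subsection{Descent of $\Fr$ and $c$}
Put $P^*=P\cap X^*$. Since $\leq^*$ implies $\leq$, this set is saturated for the datum $(X^*,Y^*)$. Thus \eqref{free}, \eqref{idempotent} and Lemma \ref{simple} also apply to $\Ud^*$, $P^*$ and the kernel $J^*$ of ${}_\C\Ud^*\to{}_\C\Ud^*_{P^*}$.

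\begin{theorem}[McGerty]
\label{main}
Let $P\subset X^+$ be saturated and let $R$ be any commutative $\A_\ell$-algebra. Then $c$ and $\Fr$ induce homomorphisms
\[
c_P\colon{}_R\Ud^*_{P^*}\to{}_R\Ud_P,\qquad \Fr_P\colon{}_R\Ud_P\to{}_R\Ud^*_{P^*},
\]
and $\Fr_P\circ c_P$ is the identity. In particular $c_P$ is injective and $\Fr_P$ is surjective.
\end{theorem}

\begin{proof}
We first take $R=\C$. The algebras $S={}_\C\Ud/J$ and $S^*={}_\C\Ud^*/J^*$ are finite-dimensional by \eqref{free}. We regard them as modules by left multiplication.

By Lemma \ref{weyl}, $S^*$ is a direct sum of simple ${}_\C\Ud^*$-modules with highest weights in $X^*\cap X^+$. By \eqref{idempotent} for $J^*$, none of these highest weights is in $P$. Pull the summands back along $\Fr$. They keep their weights, and they remain simple because $\Fr$ is surjective. Lemma \ref{simple} now gives $\Fr(J)S^*=0$. Hence for $u\in J$ we have
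\[
\Fr(u)=\sum_{\mu\in X^*}\Fr(u)1_\mu\in J^*.
\]

Next, $c$ makes $M=\bigoplus_{\mu\in X^*}1_\mu S$ into a finite-dimensional ${}_\C\Ud^*$-module. By Lemma \ref{weyl} it too is a direct sum of simple modules with dominant highest weights, and by \eqref{idempotent} for $J$ none of these is in $P^*$. Lemma \ref{simple} for $\Ud^*$ gives $c(J^*)M=0$. Now $M$ contains the image of $1_\mu$ for every $\mu\in X^*$, so for $u\in J^*$ we have
\[
c(u)=\sum_{\mu\in X^*}c(u)1_\mu\in J.
\]
Thus both maps descend over $\C$.

By \eqref{free}, the natural maps ${}_{\A_\ell}\Ud_P\to S$ and ${}_{\A_\ell}\Ud^*_{P^*}\to S^*$ are injective. If $u\in{}_{\A_\ell}\Ud^*$ has image zero in ${}_{\A_\ell}\Ud^*_{P^*}$, then $c(u)$ has image zero in $S$ by the above, and so has image zero in ${}_{\A_\ell}\Ud_P$. Hence $c$ descends over $\A_\ell$, and for the same reason so does $\Fr$. Applying $R\otimes_{\A_\ell}-$ gives $c_P$ and $\Fr_P$ over $R$. Their composite $\Fr_P\circ c_P$ is the identity by Proposition \ref{splitting}.
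\end{proof}

\begin{remark}
In \cite[\S4.2]{M07} the theorem is deduced from the statement that the idempotents $1_\lambda$, $\lambda\in P$, generate $\Ud[P]$. That deduction needs the statement over $\A_\ell$, which is not a formal consequence of the statement over $\mathbb Q(v)$, since the quotient of ${}_\A\Ud$ by these idempotents might a priori have torsion. The proof above needs only the evident inclusion \eqref{idempotent}. Note also that $S$ is in general not semisimple. We have only decomposed modules for ${}_\C\Ud^*$.
\end{remark}

\begin{remark}
The ingredients have the following antecedents. The module $M$ is the contraction of $S$ in the sense of Littelmann \cite{Li}. That contractions over $\C$ are semisimple is used in \cite{M10a} to study Langlands duality for characters. The realization of simple modules as Frobenius pull-backs is due to Lusztig \cite{L89}. Obtaining results in characteristic $p$ from the two Frobenius maps over cyclotomic integers is the method of Kumar and Littelmann \cite{KL}. Doty and Giaquinto \cite{DG} use Weyl's theorem in their study of the presentation of $\Ud_P$ over $\mathbb Q(v)$. Finally, in type $A$ a geometric construction of the Frobenius map on $q$-Schur algebras, though not of its splitting, is given in \cite[\S3]{M10b}.
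\end{remark}

\end{document}
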